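\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\fdd}{\overset{\textrm{f.d.d.}}\Rightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathcal N}
\newcommand{\bj}{\mathbf j}
\newcommand{\bL}{\mathbf L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\He}{\operatorname{He}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{asum}{Assumption}

\begin{document}
\title{Limit theorems for nonlinear functionals of trawl processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
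\maketitle

\begin{abstract}
We determine the scaling limits of additive functionals of trawl processes with long memory. The L\'evy basis may be multivariate and may combine Gaussian, compound Poisson, gamma and locally stable components. For a Gaussian process the limit is decided by one integer, the Hermite rank. Here two indices are needed: they count the infinitesimal shifts and the long-lived jumps to which the functional responds. The limits are Brownian motion, a family of multiple integrals that contains the Hermite processes and the stable Telecom process, and stable L\'evy processes whose jump sizes are built from these integrals. The reduction principle of the Gaussian theory fails: a functional of rank two can converge to the Hermite process of order three. For a basis with $d$ components the classification leaves out at most $d$ values of the memory parameter, and none if the components are Gaussian, compound Poisson or gamma. As an application we obtain the stable limit of composite likelihood estimators conjectured by Bennedsen, Lunde, Shephard and Veraart.
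\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification}: Primary 60F05, 60G10; Secondary 60F17, 60G18, 60G52, 60G57.

\section{Introduction}

Let $\Lambda$ be a homogeneous L\'evy basis on $\R^2$ and let $g$ be a non-increasing integrable function on $(0,\infty)$. The trawl process of Barndorff-Nielsen \cite{BN} is
\[
X_t=\Lambda(A_t),\qquad A_t=\{(x,y):x\le t,\ 0\le y\le g(t-x)\}.
\]
Its marginal law can be any infinitely divisible law, and its correlations are prescribed by $g$. We consider the long memory case, in which $g(u)$ decays like $u^{-1-\gamma}$ with $0<\gamma<1$, and we study
\begin{equation}\label{S}
S(T)=\int_0^T(\xi_s-\E\xi_0)\,ds,\qquad \xi_s=\Phi(X_{s+h_0},\dots,X_{s+h_r}),
\end{equation}
where $0=h_0<\dots<h_r=h$ are fixed. Occupation times, sample covariances and composite likelihood scores are of this form.

\subsection{Background}

The linear case $\xi_s=X_s$ is well understood. Grahovac, Leonenko and Taqqu \cite{GLT} showed that $S$ is intermittent, so its variance need not give the correct norming. Doukhan et al.\ \cite{DJLS} found stable limits in discrete time. Talarczyk and Treszczotko \cite{TT} identified the limits for symmetric bases and found a phase transition. Suppose that the small jumps are of $\alpha$-stable type and the large jumps are not too heavy. For $\alpha<1+\gamma$ the limit is a $(1+\gamma)$-stable L\'evy process. For $\alpha>1+\gamma$ the norming is $T^{1-\gamma/\alpha}$ and the limit is a stable process with dependent increments, known in traffic modelling as the Telecom process \cite{KT}. Non-symmetric bases, Gaussian parts and more general kernels are treated in \cite{PPSV} and \cite{GM}.

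For nonlinear $\Phi$ and Gaussian $X$ the answer is classical. The first non-zero term of the Hermite expansion decides the limit, which is a Hermite process \cite{DM,Taq} or Brownian motion \cite{BM}.

When $\Lambda$ has jumps, the results known to us are of first order. Roueff, Samorodnitsky and Soulier \cite{RSS} treat bounded functionals of the infinite source Poisson model, which includes compound Poisson bases with positive jumps. They obtain a $(1+\gamma)$-stable limit, which degenerates if adding one long-lived jump does not change the mean of the functional. Surgailis \cite{Sur} treats functions of Charlier rank one of the Poisson random grain model; see also \cite{BDS}. Bennedsen, Lunde, Shephard and Veraart \cite[Section 3.1.3]{BLSV} ask for theorems of Breuer--Major type for trawl processes. They also conjecture that their composite likelihood estimator has a $(1+\gamma)$-stable limit under long memory.

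\subsection{Description of the results}

The limit is read off from the response function
\begin{equation}\label{phi}
\phi(x)=\E\Phi(X_{h_0}+x,\dots,X_{h_r}+x).
\end{equation}
Suppose for the moment that there is a single index $\alpha\in(1,2]$, where $\alpha=2$ stands for a Gaussian part. Call $(j,k)$ active if applying $j$ derivatives and $k$ differences, with steps taken from the L\'evy measure, to $\phi$ at the origin gives a non-zero result. Put
\[
H(j,k)=\frac{1-j\gamma/\alpha}{1+k\gamma}.
\]
This exponent has a simple meaning. The longest period in $[0,T]$ during which $k$ jumps stay in the trawl together has length of order $\ell=T^{1/(1+k\gamma)}$. The Gaussian noise, or the small jumps, that survive for so long add up to about $\ell^{-\gamma/\alpha}$. Such a period therefore contributes $\ell\cdot\ell^{-j\gamma/\alpha}=T^{H(j,k)}$.

Let $H$ be the largest exponent of an active pair. Away from the boundary $H=1/\alpha$, $\alpha<2$, we prove the following.
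\begin{itemize}
\item If $H>1/2$ is attained at $(j,0)$, then $T^{-H}S(Tt)$ converges to a $j$-fold multiple integral $Z_j$. For $\alpha=2$ this is a Hermite process. For $\alpha<2$ it is a higher order version of the Telecom process.
\item If $H>1/2$ is attained at $(j,k)$ with $k\ge1$, the limit is a stable L\'evy process of index $1/H$. Its L\'evy measure is determined by the law of $Z_j(1)$. Ties between pairs give sums of independent limits.
\item If $H=1/2$, the limit under the norming $\sqrt{T\log T}$ is Brownian motion. Its variance is in general smaller than the limit of the variances.
\item If $H<1/2$, the central limit theorem holds with the norming $\sqrt T$.
\end{itemize}
The two limits of \cite{TT} described above are the entries $(1,0)$ and $(0,1)$. The Gaussian theory is the column $k=0$, $\alpha=2$, and the limit in \cite{RSS} is the entry $(0,1)$. The maximum of $H(j,k)$ need not occur at the smallest value of $j+k$. Hence the lowest chaos can be negligible even though it carries almost all of the variance.

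Some ideas come from elsewhere. Expansions in terms of a response function were used for linear processes by Ho and Hsing \cite{HH}, and \eqref{phi} appears in \cite{RSS}. Poisson chaos was used for rank one in \cite{Sur}. The cost of several simultaneous long sessions is familiar in queueing theory \cite{ZBM}. Multiple stable integrals with other kernels are the limits in \cite{BOW}. A competition between Hermite and stable limits, caused there by infinite variance, occurs in \cite{SH}. Our main tool is an $L^p$ estimate, Lemma \ref{scale}, which confines each term of the expansion to jumps of a single lifetime scale.

Section 2 states the assumptions and theorems and gives examples. The proofs are in Section 3.

\medskip\noindent\textbf{Notation.} The letter $C$ denotes constants that may change from line to line, and $\fdd$ is convergence of finite-dimensional distributions. For a multi-index $\bj$ we write $|\bj|=\sum j_i$, $\bj!=\prod j_i!$ and $\partial^\bj=\prod\partial_i^{j_i}$. We put $\Delta_y\phi(x)=\phi(x+y)-\phi(x)$. The Hermite polynomials are defined by $e^{\theta x-\theta^2v/2}=\sum_j\He_j(x;v)\theta^j/j!$.

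\section{Results}

\begin{asum}[\textbf G]
The function $g$ is non-increasing, right-continuous and integrable, and $g(u)\sim\gamma C_gu^{-1-\gamma}$ as $u\to\infty$, where $\gamma\in(0,1)$ and $C_g>0$.
\end{asum}

A point of the plane belongs to $A_t$ during an interval of times $t$. We identify the point with this interval. Then $\Lambda$ is a L\'evy basis on the space of intervals $I=[x,x+u]$ with control measure $\mu(dI)=dx\,\pi(du)$, where $\pi(u,\infty)=g(u)$, and $A_t=\{I:t\in I\}$. We have
\[
\rho(t):=\mu\{I\supset[0,t]\}=\int_t^\infty g(u)\,du\sim C_gt^{-\gamma}.
\]

\begin{asum}[\textbf L]
The basis $\Lambda=(\Lambda_1,\dots,\Lambda_d)$ has independent real coordinates with L\'evy measures $\nu_i$. Each coordinate is of one of three kinds:
\begin{itemize}
\item[(a)] $\Lambda_i$ is standard Gaussian white noise. We put $\alpha_i=2$.
\item[(b)] $\Lambda_i$ has no Gaussian part and $x^{\alpha_i}\nu_i\{y:\pm y>x\}\to C_i^\pm$ as $x\downarrow0$, where $\alpha_i\in(0,2)$ and $C_i^++C_i^->0$.
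\item[(c)] $\Lambda_i$ is compound Poisson or gamma. We put $\alpha_i=0$.
\end{itemize}
\end{asum}

Kind (b) includes stable, tempered stable, inverse Gaussian and normal inverse Gaussian bases. Since $\Phi$ is arbitrary, sums of coordinates are covered, for instance a real basis with a Gaussian and a jump part. We write $\nu$ for the L\'evy measure of $\Lambda$. It is carried by the axes of $\R^d$.

\begin{asum}[\textbf F]
The function $\Phi$ is Borel, and one of the following holds:
\begin{itemize}
\item[(i)] all coordinates are Gaussian or compound Poisson, and $\E\xi_0^2<\infty$;
\item[(ii)] $|\Phi(x)|\le C(1+|x|)^q$ and $\int_{|y|>1}|y|^{2q}\nu(dy)<\infty$ for some $q\ge0$.
\end{itemize}
\end{asum}

These three assumptions are in force throughout. A \emph{type} is a pair $(\bj,k)\neq(0,0)$, where $k\ge0$ is an integer and $\bj$ is a multi-index supported on $\{i:\alpha_i>1\}$. Its order is $|\bj|+k$. With $\phi$ as in \eqref{phi}, put
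\begin{gather*}
c_{\bj,k}(y_1,\dots,y_k)=\partial^\bj\Delta_{y_1}\cdots\Delta_{y_k}\phi(0),\\
a(\bj)=1-\gamma\sum_{i:j_i>0}\frac{j_i}{\alpha_i},\qquad H(\bj,k)=\frac{a(\bj)}{1+k\gamma}.
\end{gather*}
The derivatives exist by Lemma \ref{response}. A type is \emph{active} if $c_{\bj,k}$ is not zero $\nu^k$-almost everywhere. The \emph{rank} $m\le\infty$ is the least order of an active type. If $m\gamma<1$, we put
\[
H=\max\{H(\bj,k):(\bj,k)\text{ active}\},\qquad\beta=1/H,
\]
and we call the active types that attain the maximum \emph{leading}. We shall see that $1<\beta<2$.

Next we define the limit processes. Let
\[
\mu_\infty(dI)=\gamma(1+\gamma)C_g\,u^{-2-\gamma}dx\,du,\qquad\text{so that}\quad\mu_\infty\{I\supset[0,t]\}=C_gt^{-\gamma}.
\]
For $\alpha_i>1$ let $M_i$ be independent L\'evy bases with control measure $\mu_\infty$. If $\alpha_i=2$, then $M_i$ is standard Gaussian. Otherwise it is $\alpha_i$-stable with mean zero, and its L\'evy measure has the tails $C_i^\pm x^{-\alpha_i}$. Call $\bj$ \emph{admissible} if $j_i\le1$ whenever $\alpha_i<2$, and $\alpha_ia(\bj)>1$ whenever $j_i>0$. For an interval $J$ bounded away from $0$ and $\infty$, let $A_s^J=\{I\in A_s:|I|\in J\}$ and
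\begin{equation}\label{ZJ}
Z_\bj^J(I)=\int_I\prod_{i:j_i>0}\He_{j_i}\big(M_i(A_s^J);\mu_\infty(A_s^J)\big)\,ds .
\end{equation}

\begin{prop}\label{Z}
Let $\bj$ be admissible and $1\le p<\min\{\alpha_i:j_i>0\}$. As $J\uparrow(0,\infty)$, $Z_\bj^J(I)$ converges in $L^p$ to a limit $Z_\bj(I)$. The processes $Z_\bj(t):=Z_\bj([0,t])$ jointly have stationary increments and are jointly self-similar, with indices $a(\bj)$. The variables $Z_\bj(1)$ are linearly independent.
\end{prop}

Thus $Z_0(t)=t$. For $\bj\neq0$, $Z_\bj(t)$ is the multiple integral of the length of $[0,t]\cap I_1\cap\dots\cap I_{|\bj|}$, with $j_i$ of the intervals integrated against $M_i$. A single stable factor gives the Telecom process. For $j$ factors from one Gaussian coordinate, comparison of the next theorem with \cite{DM,Taq} shows that $Z_\bj$ is a multiple of the Hermite process of order $j$.

\begin{theorem}\label{T1}
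Suppose that $m\gamma<1$ and $\beta\notin\{\alpha_1,\dots,\alpha_d\}$. Then $\bj$ is admissible for every leading type $(\bj,k)$. Put
\[
\Xi_k(t;y)=\sum_{\bj:\ (\bj,k)\text{ leading}}\frac{c_{\bj,k}(y)}{\bj!}\,Z_\bj(t),\qquad y\in(\R^d)^k .
\]
As $T\to\infty$,
\[
T^{-H}S(Tt)\fdd\Xi_0(t)+\zeta(t).
\]
Here $\zeta$ is a $\beta$-stable L\'evy process with mean zero, independent of $\Xi_0$, whose L\'evy measure $\Pi$ is given by
\begin{equation}\label{Pi}
\Pi\{z:\pm z>x\}=x^{-\beta}\sum_{k\ge1}\frac{\gamma C_g^k}{(k-1)!}\int\E\big[\Xi_k(1;y)_\pm^\beta\big]\,\nu^k(dy)<\infty .
\end{equation}
The process $\Xi_0$ is non-zero if and only if some leading type has $k=0$. The process $\zeta$ is non-zero if and only if some leading type has $k\ge1$. If $\zeta=0$, the convergence holds in $C([0,\tau])$ for every $\tau>0$.
\end{theorem}

In the next two theorems $W$ is a standard Brownian motion.

\begin{theorem}\label{T2}
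Suppose that $m\gamma=1$. Let $s_k=\sum_\bj\|c_{\bj,k}\|_{L^2(\nu^k)}^2/(\bj!\,k!)$, where the sum is over $\bj$ supported on the Gaussian coordinates with $|\bj|=m-k$. Then
\[
\frac{S(Tt)}{\sqrt{T\log T}}\fdd\sigma W(t),\qquad\sigma^2=2C_g^m\sum_{k=0}^m\frac{s_k}{1+k\gamma}>0 .
\]
\end{theorem}

\begin{theorem}\label{T3}
Suppose that $m\gamma>1$. Then $T^{-1/2}S(Tt)\fdd\sigma W(t)$, where $\sigma^2=\int_\R\Cov(\xi_0,\xi_t)\,dt$ and the integral converges absolutely.
\end{theorem}

\begin{rem}\label{rem}
(a) The statements on finite-dimensional distributions also hold for the sums $\sum_{1\le n\le Tt}(\xi_n-\E\xi_0)$. The only change is that $\sigma^2=\sum_{n\in\mathbb Z}\Cov(\xi_0,\xi_n)$ in Theorem \ref{T3}.

(b) In Theorem \ref{T2} the variance of $S(T)/\sqrt{T\log T}$ tends to $2C_g^m\sum_ks_k$. For a basis without Gaussian part this is twice $\sigma^2$.

(c) The case $\beta=\alpha_i$ is not covered. The linear case \cite{TT} suggests logarithmic factors there. For a given set of active types, $H$ is strictly decreasing in $\gamma$. So at most $d$ values of $\gamma$ are left out, and none unless some $\alpha_i$ lies in $(1,2)$. We also do not treat functionals of infinite variance.
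\end{rem}

In the examples $r=0$. We use the following observation: if a type of order $n$ has exponent greater than $1/2$, then this exponent is at most $1-n\gamma/2$, with equality only if the type consists of $n$ Gaussian derivatives.

\begin{ex}[Stable basis]
Let $\Lambda$ be real and symmetric $\alpha$-stable, with $\alpha<2$ and $\alpha\ne1+\gamma$. Let $\Phi$ be bounded and not almost everywhere constant. A stable characteristic function has no zeros, so $\phi$ is not constant and $(0,1)$ is active. Since $1-\gamma<1/(1+\gamma)$, no type of higher order is leading. If $\alpha>1+\gamma$ and $\phi'(0)\neq0$, the limit is a multiple of the Telecom process. In all other cases, and in particular for every even $\Phi$, it is a non-zero $(1+\gamma)$-stable L\'evy process.
\end{ex}

\begin{ex}[Failure of the reduction principle]
Let $X$ be the sum of a Gaussian and a Poisson trawl process. The map $\Phi\mapsto\phi$ is a bijection of the polynomials, and $c_{j,k}=\Delta_1^k\phi^{(j)}(0)$. Choose $\phi(x)=x^3(x-1)^2$. The rank is two. The only active type of order two is $(0,2)$, and $(3,0)$ is also active. Comparing $1/(1+2\gamma)$ with $1-3\gamma/2$ gives the following.
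\begin{center}
\begin{tabular}{lll}
 & norming & limit\\\hline
$\gamma<1/6$ & $T^{1-3\gamma/2}$ & Hermite process of order three\\
$\gamma=1/6$ & $T^{3/4}$ & independent sum of the limits above and below\\
$1/6<\gamma<1/2$ & $T^{1/(1+2\gamma)}$ & $(1+2\gamma)$-stable L\'evy process\\
$\gamma=1/2$ & $\sqrt{T\log T}$ & Brownian motion\\
$\gamma>1/2$ & $\sqrt T$ & Brownian motion
\end{tabular}
\end{center}
If instead $\phi(x)=x^3(x-1)$ and $\gamma<1/2$, the only leading type is $(1,1)$. The limit is then a symmetric stable L\'evy process of index $2(1+\gamma)/(2-\gamma)$.
\end{ex}

\begin{ex}[Multiple Telecom integrals]
Let the coordinates be symmetric $\alpha_i$-stable with $\alpha_i<2$, let $\Phi(x)=\prod_i\operatorname{sgn}x_i$, and let $d\gamma<1$. Then $\phi$ is a product of odd functions with positive derivatives at zero. An active type must involve every coordinate, and $\beta$ solves
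\[
\beta=1+\gamma\sum_{i=1}^d\min(1,\beta/\alpha_i).
\]
If $\beta<\min\alpha_i$, the limit is a multiple of the $d$-fold stable integral $Z_{(1,\dots,1)}$. If $\beta>\min\alpha_i$ and $\beta$ is none of the $\alpha_i$, the limit is a $\beta$-stable L\'evy process. When all $\alpha_i$ equal $\alpha$, the transition is at $\alpha=1+d\gamma$. For $d=1$ this is the threshold of \cite{TT}.
\end{ex}

Finally we turn to the conjecture of \cite{BLSV}. Let $\Lambda$ be an integer-valued compound Poisson basis, let $p_s(\cdot,\cdot;\vartheta)$ be the probability mass function of $(X_0,X_s)$ in a parametric model, and put
\[
\Upsilon(\vartheta;x_0,\dots,x_r)=\sum_{s=1}^r\log p_s(x_0,x_s;\vartheta).
\]
The composite likelihood estimator $\hat\vartheta_n$ maximises $\sum_{i\le n}\Upsilon(\vartheta;X_i,\dots,X_{i+r})$. Its consistency is studied in \cite{BLSV}. The other conditions below are the usual ones for M-estimators.

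\begin{cor}\label{CL}
Suppose that $\hat\vartheta_n$ is consistent and that the true value $\vartheta_0$ is an interior point. Suppose that $\Upsilon$ is twice continuously differentiable near $\vartheta_0$, with second derivatives dominated by an integrable function. Suppose also that the score $\nabla\Upsilon(\vartheta_0;X_0,\dots,X_r)$ is centred and square integrable, and that $\mathcal H=-\E\nabla^2\Upsilon(\vartheta_0;X_0,\dots,X_r)$ is invertible. Then
\[
n^{\gamma/(1+\gamma)}(\hat\vartheta_n-\vartheta_0)\Rightarrow\mathcal H^{-1}\zeta .
\]
Here $\zeta$ is a $(1+\gamma)$-stable vector with mean zero. Its L\'evy measure is the image of $\gamma(1+\gamma)C_gu^{-2-\gamma}du\,\nu(dy)$ under the map
\[
(u,y)\mapsto u\,\E\nabla\Upsilon(\vartheta_0;X_0+y,\dots,X_r+y).
\]
If $\Lambda$ is Poisson and its intensity is one of the parameters, then $\zeta$ is non-zero and is carried by a line.
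\end{cor}

\section{Proofs}

\subsection{General scheme}

Let $\mathcal M$ be the disjoint union of $\{i:\alpha_i=2\}$ and $\R^d\setminus\{0\}$. Let $\bar\nu$ be counting measure on the first part and $\nu$ on the second. By the L\'evy--It\^o decomposition, $\Lambda$ is a function of a noise $\N$ on pairs $(I,z)$, $z\in\mathcal M$, with control measure $\mu\otimes\bar\nu$. The noise is Gaussian on the first part of $\mathcal M$ and compensated Poisson on the second. For a set $B$ of intervals, $\E_B$ denotes conditional expectation given $\N$ on $B\times\mathcal M$.

We use standard facts about the multiple integrals $\I_n$ with respect to $\N$; see \cite{Ito} and \cite[Chapters 12 and 18]{LP}. Every square integrable $F$ is an orthogonal sum $\sum_n\I_n(F_n)$ with symmetric kernels, and $\E\I_n(F_n)^2=n!\|F_n\|_2^2$. The operator $\E_B$ restricts every interval argument to $B$. The kernel $n!F_n$ is obtained from $\E F$ by taking an add-one-point difference for each Poisson argument and a derivative with respect to a shift of the noise for each Gaussian argument.

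In particular, the kernels of $\xi_t$ depend on an interval only through its trace on $\{t+h_0,\dots,t+h_r\}$, and they vanish if a trace is empty. Let $B_t=\{I\supset[t,t+h]\}$, and put $D_z=\partial_z$ for Gaussian $z$ and $D_z=\Delta_z$ otherwise. Then
\begin{equation}\label{chaos}
\bar\xi_t:=\E_{B_t}\xi_t-\E\xi_0=\sum_{n\ge1}\frac1{n!}\I_n\Big(D_{z_1}\cdots D_{z_n}\phi(0)\prod_{l=1}^n\ind_{B_t}(I_l)\Big).
\end{equation}
It follows that for $t\ge0$
\begin{equation}\label{cov}
\Cov(\bar\xi_0,\bar\xi_t)=\sum_{n\ge m}\sigma_n^2\rho(t+h)^n,\qquad\sigma_n^2=\sum\frac{\|c_{\bj,k}\|_2^2}{\bj!\,k!},
\end{equation}
where the last sum is over types of order $n$ with $\bj$ supported on the Gaussian coordinates.

For $1\le n\le\infty$, let $\xi_t^{(n)}$ be $\xi_t-\E\xi_0$ minus the terms of \eqref{chaos} of order less than $n$.

\begin{lem}\label{short}
Let $t\ge2h+1$, $B=\{I\supset[h,t]\}$ and $s\in\{0,t\}$. Then
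\[
\|\E_B\xi_s^{(n)}\|_2^2\le Ct^{-\min(n\gamma,1+\gamma)}.
\]
The same bound holds for $|\Cov(\xi_0^{(n)},\xi_t^{(n)})|$.
\end{lem}

\begin{proof}
We take $s=0$; the other case is symmetric. The terms of \eqref{chaos} of order at least $n$ contribute $\sum_{l\ge n}\sigma_l^2\rho(t)^l\le Ct^{-n\gamma}$.

The kernels of the remaining part $\xi_0^{(\infty)}$ vanish unless some interval lies outside $B_0$. An interval in $B\setminus B_0$ starts in $(0,h]$ and has length at least $t-h$, so $\mu(B\setminus B_0)\le Ct^{-1-\gamma}$. There are finitely many trace classes, and those of measure zero can be ignored. On a product of trace classes the kernel does not depend on the intervals. Restriction to $B$ therefore multiplies its squared norm by at most $Ct^{-1-\gamma}$, with $C$ independent of the order. This proves the first bound.

An interval that meets both $[0,h]$ and $[t,t+h]$ belongs to $B$. So the two variables are conditionally independent given the noise on $B$, and the covariance bound follows from the Cauchy--Schwarz inequality.
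\end{proof}

Hence $\int_0^T\xi_s^{(n)}ds$ has variance $O(T)$ if $n\gamma>1$. In Theorems \ref{T1} and \ref{T2} only the terms of \eqref{chaos} of order at most $1/\gamma$ matter. Shortening all intervals by $h$ turns $B_t$ into $A_t$ and $g$ into $g(\cdot+h)$, which again satisfies (\textbf G) with the same constants. When working with \eqref{chaos} we may therefore assume that $h=0$.

We can also dispose of Remark \ref{rem}(a) for these two theorems. The covariance $b(t)$ in \eqref{cov} is non-increasing. So the variables $\bar\xi_n-\int_n^{n+1}\bar\xi_s\,ds$ have covariance at lag $n\ge1$ bounded in absolute value by $2(b(n-1)-b(n+1))$, which is summable. Together with Lemma \ref{short} for $\xi^{(\infty)}$, this shows that sums and integrals differ by $O(\sqrt T)$ in $L^2$.

For $\alpha_i>1$ define $e_i$ on $\mathcal M$ by $e_i=\ind_{\{i\}}$ if $\alpha_i=2$, and by $e_i(y)=y^{(i)}\ind_{\{|y|\le1\}}$ otherwise. Here $y^{(i)}$ is the $i$th coordinate, and $e_i$ vanishes on the other part of $\mathcal M$. Let $e^{\otimes\bj}$ be the tensor product in which $e_i$ occurs $j_i$ times. For $f\in L^2(\nu^k)$ and $n=|\bj|+k$ put
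\[
U_{\bj,k}(T;f)=\int_0^T\I_n\Big((e^{\otimes\bj}\otimes f)(z_1,\dots,z_n)\prod_{l=1}^n\ind_{A_s}(I_l)\Big)ds .
\]
We shall write $S(T)$ as a finite sum of such terms plus a small error, and then find the lengths of the intervals that carry each term.

\subsection{Auxiliary estimates and identities}

Given $\beta\in(1,2)\setminus\{\alpha_1,\dots,\alpha_d\}$, call the coordinate $i$ \emph{soft} if $\alpha_i>\beta$. Put
\[
\tilde\Delta_y=\Delta_y-\sum_{i\text{ soft}}e_i(y)\partial_i,\qquad\kappa_{\bj,k}(y_1,\dots,y_k)=\partial^\bj\tilde\Delta_{y_1}\cdots\tilde\Delta_{y_k}\phi(0).
\]

\begin{lem}\label{response}
\begin{itemize}
\item[(i)] The functions $c_{\bj,k}$ and $\kappa_{\bj,k}$ are well defined $\nu^k$-almost everywhere. We have $\kappa_{\bj,k}\in L^p(\nu^k)$ for every $p\in(1,2]$ that exceeds all the indices $\alpha_i$ of non-soft coordinates.
\item[(ii)] Let $(\bj,k)$ be active, with $j_i\ge1$ and $\alpha_i<2$. Then the type obtained by setting $j_i=0$ and increasing $k$ by one is active.
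\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that (\textbf F)(i) holds. Shifting the Gaussian coordinates and adding $k$ jumps drawn from $\nu$ changes the law of the noise on $B_0$ by a square integrable density. In $L^2$ this density depends smoothly on the shift. So $\kappa_{\bj,k}=c_{\bj,k}$ is well defined. It belongs to $L^2(\nu^k)$ by \eqref{chaos}, and $\nu$ is finite.

Suppose that (\textbf F)(ii) holds. Then $\phi(x)=\int\bar\Phi(x+z)P(dz)$, where $P$ is the law of $\Lambda(B_0)$ and $|\bar\Phi(x)|\le C(1+|x|)^q$. The norm $\|\sigma\|_*=\int(1+|x|)^q|\sigma|(dx)$ on signed measures is submultiplicative under convolution. Write $P=Q^{*n}$ with $n=|\bj|+k$, and let each of the $n$ operators act on its own copy of $Q$.

In a coordinate of kind (b), the part of $Q$ made of jumps of size at most one has a Schwartz density. Indeed, its characteristic function is bounded by $Ce^{-c|\theta|^{\alpha_i}}$, and the derivatives of its exponent grow at most polynomially. Thus, in coordinates of kinds (a) and (b), all derivatives of $Q$ have finite norm and $\phi$ is smooth. Moreover $|\kappa_{\bj,k}(y)|\le C\prod_l\omega(y_l)$, where $\omega(y)=|y|^q$ for $|y|>1$, and for $|y|\le1$:
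\begin{itemize}
\item $\omega(y)=|y|^2$ on soft axes and $\omega(y)=|y|$ on the other axes of kind (b), by Taylor's formula;
\item $\omega(y)=1$ on compound Poisson axes;
\item $\omega(y)=|y|^\delta$ for some $\delta>0$ on gamma axes, because translation of a gamma density is H\"older continuous in $\|\cdot\|_*$.
\end{itemize}
For the stated values of $p$ we have $\omega\in L^p(\nu)$.

(ii) Let $\bj'$ be $\bj$ with $j_i$ replaced by zero. For $(y_1,\dots,y_k)$ in a set of positive measure, the smooth function $\partial^{\bj'}\Delta_{y_1}\cdots\Delta_{y_k}\phi$, restricted to the $i$th axis, has a non-zero derivative of order $j_i$ at the origin. It therefore differs from its value at the origin throughout a punctured neighbourhood. The measure $\nu_i$ charges every such neighbourhood, and Fubini's theorem gives the claim.
\end{proof}

By part (ii), the rank is attained at a type whose derivatives are all Gaussian. For such a type, $H(\bj,k)>1/2$ is equivalent to $(|\bj|+k)\gamma<1$. Any type with $H(\bj,k)>1/2$ has order less than $1/\gamma$. Hence, if $m\gamma<1$, the maximum $H$ exists and lies in $(1/2,1)$. Also $\sigma_m>0$ whenever $m<\infty$.

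Define the \emph{excess} of a type by
\[
w(\bj,k)=1+k\gamma-\beta a(\bj).
\]
Active types have $w\ge0$, with equality exactly for the leading ones. Replacing a difference by a derivative in a soft coordinate $i$ changes $w$ by $\gamma(\beta/\alpha_i-1)<0$.

\begin{lem}\label{decomp}
Under the assumptions of Theorem \ref{T1}, the multi-index of every leading type is admissible and supported on soft coordinates. Moreover,
\begin{equation}\label{dec}
S(T)=\sum_{\text{leading}}\frac{U_{\bj,k}(T;c_{\bj,k})}{\bj!\,k!}+\sum_{w(\bj,k)>0}\frac{U_{\bj,k}(T;\kappa_{\bj,k})}{\bj!\,k!}+S'(T).
\end{equation}
The second sum is over types of order at most $1/\gamma$ with $\bj$ supported on soft coordinates, and $\|S'(T)\|_2\le C\sqrt T$. For leading types, $c_{\bj,k}=\kappa_{\bj,k}$ almost everywhere.
\end{lem}

\begin{proof}
Let $(\bj,k)$ be leading, with $j_i\ge1$ and $\alpha_i<2$. The active type given by Lemma \ref{response}(ii) has excess $\gamma(1-j_i\beta/\alpha_i)$, so $j_i\beta\le\alpha_i$. This forces $j_i=1$ and $\alpha_i>\beta$. Gaussian coordinates are always soft. For $j_i>0$ we get $\alpha_ia(\bj)>\beta a(\bj)=1+k\gamma\ge1$.

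In \eqref{chaos} substitute $D_z=\sum_{i\text{ soft}}e_i(z)\partial_i+\tilde\Delta_z$, with $\tilde\Delta_z=0$ for Gaussian $z$. By the multinomial formula, the integrated term of order $n$ is the sum of $U_{\bj,k}(T;\kappa_{\bj,k})/(\bj!\,k!)$ over $|\bj|+k=n$.

Expanding the operators $\tilde\Delta$ expresses $\kappa_{\bj,k}-c_{\bj,k}$ through coefficients of types whose excess is strictly smaller than $w(\bj,k)$. If $w(\bj,k)\le0$, those types are inactive. Then $\kappa_{\bj,k}=c_{\bj,k}$ almost everywhere, and this function vanishes unless the type is leading. Lemma \ref{short} bounds $S'$.
\end{proof}

Fix $L_0\in[1,2)$ and divide the possible lengths into the classes $(0,L_0]$, $(L_0,2L_0]$, $(2L_0,4L_0],\dots$. We label each class by its right endpoint. For a vector $\bL=(L_1,\dots,L_n)$ of labels, let $U^\bL$ be $U_{\bj,k}(T;f)$ with $|I_l|$ restricted to the class $L_l$ for each $l$.

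\begin{lem}\label{scale}
Let $1<p\le2$, with $p<\alpha_i$ for every non-Gaussian $i$ such that $j_i>0$. Let $f\in L^p(\nu^k)\cap L^2(\nu^k)$ and $Q\ge1$. Let $U^L$ be the sum of $U^\bL$ over any family of vectors with $\min_lL_l=L$ and $\max_lL_l\ge QL$. Then
\begin{equation}\label{main}
\|U^L\|_p\le C\|f\|_p\,Q^{-\gamma/2}\,T^{1/p}(T\wedge L)^{1-1/p}L^{a(\bj)-1-k\gamma/p},
\end{equation}
where $C$ does not depend on $T,L,L_0,Q$ or $f$.
\end{lem}

\begin{proof}
We use the inequality of von Bahr and Esseen \cite{BE}: for independent centred variables, $\E|\sum Y_i|^p\le2\sum\E|Y_i|^p$. It implies that $\E|\int F\,d\N|^p\le C\int|F|^p$ for compensated Poisson integrals.

Realise $\N$ as a sum of independent noises $\N_1,\dots,\N_n$, each with control measure $(\mu\otimes\bar\nu)/n$. Then
\begin{equation}\label{decouple}
\I_n(F)=n^n\,\E\Big[\int F\,d\N_1\cdots d\N_n\,\Big|\,\N\Big].
\end{equation}
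For indicators of products of disjoint sets this follows from symmetry and independence, and such indicators span a dense subspace of $L^2$. By Jensen's inequality it suffices to estimate the decoupled integrals.

Fix $\bL$ and let $V_s$ be the decoupled integrand at time $s$. By (\textbf G), the intervals of class $L_l$ that contain $s$ have measure $v_l\le CL_l^{-\gamma}$. The variable $V_s$ is a product of independent factors, namely $|\bj|$ single integrals and one $k$-fold integral.

The single integral of $e_i$ over a set of intervals of measure $v$ has $L^p$ norm at most $Cv^{1/\alpha_i}$. This is clear in the Gaussian case. Otherwise put $x=v^{1/\alpha_i}$ and split the integral at $|y|=x$. The two parts have norms at most
\[
\Big(v\int_{|y|\le x\wedge1}y^2\,\nu_i(dy)\Big)^{1/2}\le Cx\quad\text{and}\quad C\Big(v\int_{x<|y|\le1}|y|^p\,\nu_i(dy)\Big)^{1/p}\le Cx .
\]
For the $k$-fold integral, $k$ conditional applications of the Poisson inequality give the bound $C\|f\|_p\prod_{l>|\bj|}v_l^{1/p}$. Thus
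\[
\|V_s\|_p\le C\|f\|_p\prod_lL_l^{-\gamma_l},\qquad\text{where }\gamma_l\ge\gamma/2,\quad\sum_l\gamma_l=1-a(\bj)+k\gamma/p .
\]

Let $L_{l_0}=L$. If $T>L$, cut $[0,T]$ into at most $2T/L$ consecutive pieces, all of length $L$ except perhaps the last. An interval of length at most $L$ cannot overlap two even-numbered pieces. So, given the noises $\N_l$ with $l\ne l_0$, the integrals of $V_s$ over the even pieces are independent and centred. The same holds for the odd pieces. Therefore
\[
\Big\|\int_0^TV_s\,ds\Big\|_p\le CT^{1/p}(T\wedge L)^{1-1/p}\|V_0\|_p .
\]
For $T\le L$ this is the triangle inequality. Summing the geometric series in $L_1,\dots,L_n$ gives \eqref{main}.
\end{proof}

We record three consequences. First, if $p\,a(\bj)<1+k\gamma$, summation over $L$ gives
\begin{equation}\label{small}
\|U_{\bj,k}(T;f)\|_p\le C\|f\|_pT^{1/p},
\end{equation}
and the same holds for any partial sum of the $U^\bL$. Next, put
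\[
\ell_k=T^{1/(1+k\gamma)},\qquad x=L/\ell_k .
\]
With the time horizon $Tt$ in place of $T$, and $C$ depending on $t$,
\begin{align}
\|U^L\|_p&\le C\|f\|_pQ^{-\gamma/2}\,T^{H(\bj,k)}\,x^{a(\bj)-(1+k\gamma)/p},\label{x1}\\
\|U^L\|_p&\le C|f|\,Q^{-\gamma/2}\,T^{H(\bj,0)}\,x^{a(\bj)-1}\qquad\text{if }k=0.\label{x2}
\end{align}

It remains to describe the soft noise on a single scale. Let $K\ge2$ be a power of two, $J=(1/K,K]$ and $\eta\in(0,1]$. Let $e_{i,\eta}$ be $e_i$ with the jumps larger than $\eta$ removed. The measures $\mu_\ell(B)=\ell^\gamma\mu(\ell B)$, restricted to lengths in $J$, have the form $dx\,\pi_\ell(du)$. By (\textbf G), $\pi_\ell$ converges weakly to $\gamma(1+\gamma)C_gu^{-2-\gamma}du$ on $J$ as $\ell\to\infty$. For admissible $\bj$ put
\[
G_\bj^\ell(s)=\ell^{1-a(\bj)}\,\I_{|\bj|}\Big(e_\eta^{\otimes\bj}\prod_l\ind\{\ell s\in I_l,\ |I_l|\in\ell J\}\Big),\qquad G_0^\ell=1.
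\]

\begin{lem}\label{soft}
The processes $G_\bj^\ell$ are jointly stationary and $K$-dependent. They are bounded in $L^p$, uniformly in $\ell\geq K$, for $p<\min\{\alpha_i:j_i>0\}$. As $\ell\to\infty$, $\int_IG_\bj^\ell(s)\,ds\Rightarrow Z_\bj^J(I)$, jointly for finitely many $\bj$ and $I$.
\end{lem}

\begin{proof}
Let $W_i^\ell(s)$ be $\ell^{\gamma/\alpha_i}$ times the single integral of $e_{i,\eta}$ over the same set of intervals. The coordinates are independent and $j_i\le1$ for the non-Gaussian ones. Hence
\[
G_\bj^\ell(s)=\prod_{i:j_i>0}\He_{j_i}\big(W_i^\ell(s);\mu_\ell(A_s^J)\big).
\]
The moment bound follows from the estimate for single integrals in the preceding proof.

Finitely many sets $A_s^J$ generate a finite partition. For each cell $B$ of this partition, $\mu_\ell(B)\to\mu_\infty(B)$. If $\alpha_i<2$, the contribution of $B$ to $W_i^\ell$ has the characteristic exponent
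\[
\mu_\ell(B)\,\ell^{-\gamma}\int_{|y|\le\eta}\big(e^{i\theta\ell^{\gamma/\alpha_i}y}-1-i\theta\ell^{\gamma/\alpha_i}y\big)\nu_i(dy).
\]
By (\textbf L)(b), integration by parts and dominated convergence, this tends to the exponent of $M_i(B)$. In the Gaussian case the variances converge. So the $G_\bj^\ell$ converge jointly, in finite-dimensional distributions, to the integrands $G_\bj$ in \eqref{ZJ}.

By uniform integrability, $\E|G_\bj^\ell(s)-G_\bj^\ell(0)|\to\E|G_\bj(s)-G_\bj(0)|$. The limit tends to zero with $s$. Hence the integrals are approximated in $L^1$ by Riemann sums, uniformly for large $\ell$, and the convergence follows.
\end{proof}

\subsection{Proof of Proposition \ref{Z}}

Let $\bj\ne0$. We may assume that $p>1/a(\bj)$. For $J\subset J'$, the variable $Z_\bj^J(I)$ is the conditional expectation of $Z_\bj^{J'}(I)$ given the $M_i$ on lengths in $J$. This holds because $\He_j$ is the Hermite martingale and the stable factors are centred.

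Apply \eqref{x1} for $x\le1$ and \eqref{x2} for $x>1$, with $k=0$, $T=\ell$, and $L_0$ chosen so that $\ell$ is a label. Both bounds are summable over $L$. So, for $\eta=1$, the variable $\int_0^1G_\bj^\ell(s)\,ds$ is bounded in $L^p$ uniformly in $K$ and in large $\ell$. By Lemma \ref{soft} and Fatou's lemma, $\sup_J\|Z_\bj^J([0,1])\|_p<\infty$.

The measure $\mu_\infty$ is translation invariant and satisfies $\mu_\infty(cB)=c^{-\gamma}\mu_\infty(B)$. Hence $Z_\bj^{cJ}(x+cI)$ has the law of $c^{a(\bj)}Z_\bj^J(I)$, jointly in $\bj$ and $I$. The martingale convergence theorem now gives the limit, the stationarity of increments and the self-similarity. It also gives
\begin{equation}\label{Zbound}
\|Z_\bj^J(I)\|_p\le\|Z_\bj(I)\|_p=C|I|^{a(\bj)}.
\end{equation}

Let $B=\{I\supset[0,1]\}$. The conditional expectation of $Z_\bj(1)$ given the $M_i$ on $B$ is $\prod_i\He_{j_i}(M_i(B);C_g)$. These are linearly independent polynomials in independent variables with densities. This proves the last assertion.\qed

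\subsection{Proof of Theorem \ref{T1}}

Choose $1<p_1<\beta<p_2<2$ so that $[p_1,p_2]$ contains no $\alpha_i$, and so that $p_2a(\bj)<1+k\gamma$ for all types of order at most $1/\gamma$ with positive excess. By \eqref{small} and Lemma \ref{response}(i), everything in \eqref{dec} except the first sum is $O(T^{1/p_2})=o(T^H)$ in $L^{p_2}$. We are left with the leading terms. Their kernels lie in $L^p(\nu^k)$ for $p_1\le p\le2$.

\medskip\noindent\textbf{Step 1. Truncation.}
Fix $t$ and a leading type, and choose $L_0$ so that $\ell_k$ is a label. Recall that $a(\bj)=(1+k\gamma)/\beta$. For $x\le1$ use \eqref{x1} with $p_2$. For $x>1$ use \eqref{x1} with $p_1$ if $k\ge1$, and \eqref{x2} if $k=0$. This gives, for some $\delta>0$,
\[
\|U^L\|_1\le CT^HQ^{-\gamma/2}\min(x^\delta,x^{-\delta}).
\]
We now make three modifications.

First, we keep only intervals with lengths in $\ell_kJ$, where $J=(1/K,K]$. For a discarded vector $\bL$, either $x\le1/K$ or $\max_lL_l\ge(K/x)L$. The $L^1$ error is therefore at most
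\[
CT^H\sum_{x\in2^{\mathbb Z}}\min(x^\delta,x^{-\delta})\big(\ind_{\{x\le1/K\}}+\min(1,x/K)^{\gamma/2}\big),
\]
and the sum tends to zero as $K\to\infty$.

Second, for $k\ge1$ we replace $c_{\bj,k}$ by
\begin{equation}\label{feta}
f_{\bj,k}=c_{\bj,k}\,\ind\{|c_{\bj,k}|\le1/\eta,\ \min_l|y_l|>\eta\}.
\end{equation}
By \eqref{x1} the error is at most $C_K\|c_{\bj,k}-f_{\bj,k}\|_{p_1}T^H$, and this norm tends to zero with $\eta$.

Third, we replace each $e_i$ by $e_{i,\eta}$. The difference is a finite sum of terms in which at least one factor $e_i$ has been replaced by $e_i-e_{i,\eta}\in L^{p_2}(\nu)\cap L^2(\nu)$. We count such a factor as part of $f$. These terms then have positive excess, so they are $o(T^H)$ by \eqref{small}.

It thus suffices to find the limit of the modified terms as $T\to\infty$, and then to let $\eta\to0$ and $K\to\infty$. For large $T$ the sets $\ell_kJ$ are disjoint, so the modified terms with different $k$ are independent. We treat each $k$ separately.

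For $k=0$ the modified terms, divided by $T^H$, add up to $\sum_\bj(c_{\bj,0}/\bj!)\int_0^tG_\bj^T(s)\,ds$. By Lemma \ref{soft} and Proposition \ref{Z} the iterated limit is $\Xi_0$.

\medskip\noindent\textbf{Step 2. One block, for $k\ge1$.}
Put $\ell=\ell_k$ and $\lambda=\ell^{-\gamma}$, so that $T/\ell=\lambda^{-k}$. All leading types with this $k$ have the same value $a$ of $a(\bj)$, and $T^H=\ell^a$. We measure time in units of $\ell$.

The jumps with $|y|>\eta$ and lengths in $J$ form a Poisson process with intensity $\lambda\mu_\ell\otimes\nu$. It is independent of the processes $G_\bj^\ell$. Since the two groups of arguments now live on disjoint sets, the multiple integrals factorise. The modified terms, divided by $T^H$, add up to $\int_0^{t\lambda^{-k}}V(s)\,ds$, where $V$ is stationary, centred and $K$-dependent. For fixed $M$ we have
\[
\Theta:=\int_0^MV(s)\,ds=\frac1{k!}\I_k(F),\qquad F=\sum_\bj\frac{f_{\bj,k}(y)}{\bj!}\int_{[0,M]\cap I_*}G_\bj^\ell(s)\,ds .
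\]
Here $I_*=I_1\cap\dots\cap I_k$, and $\I_k$ refers to this Poisson process.

Write $p=p_2$. We have $|F|\le\Gamma:=C\sum_\bj\int_0^M|G_\bj^\ell(s)|\,ds$. The variable $\Gamma$ is bounded in $L^p$ and independent of the Poisson process. Let $R$ be the number of Poisson points whose intervals meet $[0,M]$. It has mean $O(\lambda)$.

Let $\Theta_0$ be the sum of $F$ over all $k$-element subsets of these points, and let $\Theta_1=\Theta-\Theta_0$. Expanding the compensators in $\I_k$ gives $|\Theta_1|\le C\Gamma\sum_{s<k}\binom Rs\lambda^{k-s}$. Since $\E\binom Rs^p\le C\lambda^s$, we obtain
\begin{equation}\label{Theta}
\E|\Theta_0|^p\le C\lambda^k,\qquad\E|\Theta_1|^p\le C\lambda^{k+p-1}.
\end{equation}

Fix $\theta\in\R$ and let $\chi(x)=e^{i\theta x}-1-i\theta x$. We have $|\chi(x+x')-\chi(x)|\le C(|x|^{p-1}|x'|+|x'|^p)$. By H\"older's inequality and \eqref{Theta},
\[
\E\chi(\Theta)=\E\chi(\Theta_0)+o(\lambda^k).
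\]
On $\{R<k\}$ we have $\Theta_0=0$. The event $\{R>k\}$ contributes at most $C\,\E\Gamma\,\E[\binom Rk;R>k]=O(\lambda^{k+1})$. Hence
\[
\lambda^{-k}\E\chi(\Theta)=\frac1{k!}\int\E\chi(F)\,d(\mu_\ell\otimes\nu)^k+o(1).
\]

The integrand is bounded, and the variables $y_l$ range over a set of finite measure. For fixed $y$, the integrand has compact support and is Lipschitz in the endpoints of the intervals, uniformly in $\ell$. It converges pointwise by Lemma \ref{soft} and uniform integrability, and so it converges uniformly. Using the weak convergence of $\pi_\ell$ we conclude that
\[
\lambda^{-k}\E\chi(\Theta)\to\Psi_M:=\frac1{k!}\int\E\chi\Big(\sum_\bj\frac{f_{\bj,k}(y)}{\bj!}Z_\bj^J([0,M]\cap I_*)\Big)d(\mu_\infty\otimes\nu)^k ,
\]
where all lengths are restricted to $J$.

\medskip\noindent\textbf{Step 3. Summation of the blocks.}
Cut the time axis into blocks of length $M\ge K$ separated by gaps of length $K$. The integrals of $V$ over the blocks are independent copies of $\Theta$, and $\E e^{i\theta\Theta}=1+\E\chi(\Theta)$. Their sums up to time $t\lambda^{-k}$ therefore converge, in finite-dimensional distributions, to a L\'evy process with characteristic exponent $\Psi_M/(M+K)$.

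The integrals over the gaps are also independent and centred. By \eqref{Theta} with $K$ in place of $M$ and the von Bahr--Esseen inequality, their sum has $p$th moment at most $Ct/M+o(1)$, with $C$ independent of $M$. The incomplete piece at the end is negligible by \eqref{Theta}.

Let $M\to\infty$. By translation invariance, $\Psi_M/(M+K)$ tends to
\begin{equation}\label{Psi}
\frac1{k!}\int\ind\{\min I_*\in[0,1)\}\prod_l\ind_J(|I_l|)\;\E\chi\Big(\sum_\bj\frac{f_{\bj,k}(y)}{\bj!}Z_\bj^J(I_*)\Big)d(\mu_\infty\otimes\nu)^k ,
\end{equation}
where only non-empty intersections $I_*$ are counted. So the modified terms converge to the L\'evy process with this exponent.

\medskip\noindent\textbf{Step 4. Removal of the truncation.}
We have $\mu_\infty^k\{I_*\supset[s,t]\}=C_g^k(t-s)^{-k\gamma}$. Hence $I_*=[x,x+u]$ has the image measure $k\gamma(1+k\gamma)C_g^ku^{-2-k\gamma}dx\,du$.

Let $\bar c=\sum_\bj|c_{\bj,k}|$. By \eqref{Zbound}, the expectation in \eqref{Psi} is bounded in modulus by
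\[
C\min\{(\bar c(y)u^a)^{p_1},(\bar c(y)u^a)^{p_2}\}.
\]
Since $p_1a<1+k\gamma<p_2a$, the integral of this bound against $u^{-2-k\gamma}du$ equals $C\bar c(y)^\beta$, which is $\nu^k$-integrable. By dominated convergence and Proposition \ref{Z}, as $\eta\to0$ and then $K\to\infty$, the expression \eqref{Psi} tends to
\[
\frac{\gamma(1+k\gamma)C_g^k}{(k-1)!}\int\!\!\int_0^\infty\E\chi\big(u^a\,\Xi_k(1;y)\big)\,u^{-2-k\gamma}du\,\nu^k(dy).
\]
For $z,x>0$, the integral of $(1+k\gamma)u^{-2-k\gamma}$ over $\{u:u^az>x\}$ is $(z/x)^\beta$. The limit is therefore the exponent of the centred L\'evy process whose L\'evy measure is the $k$th term of \eqref{Pi}.

Together with the independence for different $k$, this proves the convergence of finite-dimensional distributions. The criteria for $\Xi_0\neq0$ and $\zeta\ne0$ follow from the linear independence in Proposition \ref{Z}.

\medskip\noindent\textbf{Step 5. Tightness.}
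Suppose that all leading types have $k=0$. Summing \eqref{x1} for $x\le1$ and \eqref{x2} for $x>1$, both with $p=p_2$, gives $\|S(T)\|_{p_2}\le CT^H$ for $T\ge1$. For $T\le1$ the same bound follows from $\|S(T)\|_2\le CT$. By stationarity,
\[
\E\big|T^{-H}(S(Tt)-S(Ts))\big|^{p_2}\le C|t-s|^{p_2H}.
\]
As $p_2H>1$, Kolmogorov's criterion gives tightness in $C([0,\tau])$.\qed

\subsection{Proof of Theorem \ref{T2}}

By \eqref{chaos} and Lemma \ref{short}, $S(T)$ is, up to $O(\sqrt T)$ in $L^2$, the orthogonal sum of the terms $U_{\bj,k}(T;c_{\bj,k})/(\bj!\,k!)$ with Gaussian $\bj$ and $|\bj|+k=m$. For these types $a(\bj)=(1+k\gamma)/2$ and $H(\bj,k)=1/2$. Since $\Var U_{\bj,k}(T;f)\le C\|f\|_2^2T\log T$, we may approximate as in \eqref{feta}. So we assume that each $c_{\bj,k}$ is bounded and supported on $\{\min_l|y_l|>\eta\}$. Take $L_0=1$.

The terms $U^L$ with $L>\ell_k$ add up to $O(\sqrt T)$ in $L^1$. This follows from \eqref{x1} with $p=3/2$ if $k\ge1$, and from \eqref{x2} if $k=0$. We discard them.

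Let $\ell'$ be the largest label not exceeding $\ell_k$. For a given $k$, the remaining integrand has covariance $s_k(\rho(v)^m-\rho'(v)^m)$ at lag $v$, where $\rho'(v)=\mu\{I\supset[0,v],\,|I|>\ell'\}$. We have $\rho'(v)=\rho(v)$ for $v>\ell'$, and $\rho'(v)^m\le C/\ell'$ for all $v$. Its integral over $[0,Tt]$ therefore has variance
\[
2s_kC_g^m\,Tt\log\ell_k+o(T\log T).
\]
Summing over $k$ gives $(\sigma^2t+o(1))T\log T$. By stationarity of increments, the normalised covariances converge to those of $\sigma W$.

Fix $Q>1$. By \eqref{x1} with $p=2$ and the orthogonality of different $L$, the vectors $\bL$ with $\max_lL_l\ge Q\min_lL_l$ contribute variance at most $CQ^{-\gamma}T\log T$. We discard these too. What remains is a sum of $O(\log T)$ centred variables $Y_L(t)$, indexed by $L=\min_lL_l$. Each involves only classes between $L$ and $QL$. So, as a sequence in $\log_2L$, they are dependent over a fixed finite range.

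Consider the part of $Y_L(t)$ with a given $k$; it is present only if $L\le\ell_k$. Its integrand is centred and $QL$-dependent, with second moment at most $CL^{-m\gamma}=C/L$. We bound its fourth moment by \eqref{decouple}. Each Gaussian factor contributes $CL^{-2\gamma}$. The decoupled Poisson integral is bounded by $C\prod_l(R_l+\E R_l)$, where the $R_l$ are independent Poisson variables with means at most $CL^{-\gamma}$. The fourth moment of the integrand is thus at most
\[
CL^{-2(m-k)\gamma-k\gamma}=CL^{k\gamma-2}.
\]
Rosenthal's inequality, applied to the even and the odd blocks of length $QL$, gives
\[
\E Y_L(t)^4\le C\sum_{k:\,\ell_k\ge L}\big(T^2+TL^{1+k\gamma}\big)\le CT^2 .
\]

Any linear combination $\sum_i\theta_iY_L(t_i)/\sqrt T$ therefore forms a centred triangular array with a fixed dependence range, bounded fourth moments and $O(\log T)$ terms in each row. By the central limit theorem for such arrays \cite{Berk}, its row sum divided by $\sqrt{\log T}$ is asymptotically centred normal, possibly degenerate, along every sequence on which the variance converges. Letting $Q\to\infty$ and then $\eta\to0$ completes the proof.\qed

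\subsection{Proof of Theorem \ref{T3}}

Here $\xi_t-\E\xi_0=\xi_t^{(m)}$, so the covariance is integrable by Lemma \ref{short}. Let $\xi_t^K=\E_{\{|I|\le K\}}\xi_t$. This process is stationary, square integrable and $(K+h)$-dependent. It satisfies the central limit theorem for finitely dependent sequences, in the sense of finite-dimensional distributions.

The operators $\E_B$ are commuting orthogonal projections. Hence the bound of Lemma \ref{short} also holds for $\xi_t-\xi_t^K$, uniformly in $K$. As $\|\xi_0-\xi_0^K\|_2\to0$, dominated convergence gives
\[
\sup_T\frac1T\Var\int_0^T(\xi_s-\xi_s^K)\,ds\le\int_\R|\Cov(\xi_0-\xi_0^K,\xi_t-\xi_t^K)|\,dt\to0\qquad(K\to\infty).
\]
The theorem follows. The same argument applies to sums.\qed

\subsection{Proof of Corollary \ref{CL}}

Let $\xi_i$ be a linear combination of the coordinates of the score at $(X_i,\dots,X_{i+r})$. If its rank is one, then $(0,1)$ is the only leading type and $\beta=1+\gamma$, so Theorem \ref{T1} and Remark \ref{rem}(a) apply. If its rank is at least two, Lemma \ref{short} gives $\Var\sum_{i\le n}\xi_i=O(n^{2-2\gamma}+n\log n)=o(n^{2/(1+\gamma)})$. By the Cram\'er--Wold device, the sum of the scores divided by $n^{1/(1+\gamma)}$ converges in law to $\zeta$.

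Lemma \ref{short} also gives the law of large numbers for square integrable functionals, and by approximation for integrable ones. By domination and consistency, the averaged Hessian converges in probability to $-\mathcal H$, uniformly on the segment from $\vartheta_0$ to $\hat\vartheta_n$. A Taylor expansion of the score equation gives the stated limit.

For a Poisson basis $\nu$ has a single atom, so $\zeta$ is carried by a line. Let $\vartheta_1$ be the intensity, and write $(X_0,X_s)=(N_0+N_1,N_0+N_2)$ with independent Poisson variables. Up to an additive constant, the score of this pair for $\vartheta_1$ is $(X_0+X_s-\hat N_0)/\vartheta_1$, where $\hat N_0=\E[N_0\mid X_0,X_s]$. Adding one to both coordinates changes the mean of a function of the pair by its covariance with $N_0$ divided by $\E N_0$. For the score this change is
\[
\frac{2\E N_0-\Var\hat N_0}{\vartheta_1\E N_0}\ge\frac1{\vartheta_1}>0 .
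\]
Summing over $s$ shows that $\zeta\neq0$.\qed

\end{document}
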